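\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Catalan volumes by reflection and flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Kim and M\'esz\'aros proved that the flow polytope of the complete graph with netflow vector $(1,1,0,\ldots,0,-2)$ has normalized volume equal to a power of $2$ times a product of consecutive Catalan numbers. We give a short geometric proof. A reflection shows that this polytope is one half of the Chan--Robbins--Yuen polytope dilated by $2$, and the divergence theorem then produces the Catalan numbers. The proof is self-contained: it does not assume the volume of the Chan--Robbins--Yuen polytope, and it uses neither Kostant partition functions nor constant term identities.
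\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Several flow polytopes have volumes given by product formulas \cite{CKM,m-prod,Z}. The usual proofs first convert the volume into a number of integer flows, or into a constant term, and then evaluate that number. In this paper we derive one of these formulas from the polytopes themselves.

The \textbf{flow polytope} $\F_{K_{n+1}}(\mathbf a)$ consists of the nonnegative flows on the complete graph $K_{n+1}$ with netflow vector $\mathbf a$; see Section~\ref{sec:def}. The best known example is the \textbf{Chan--Robbins--Yuen polytope} $CRY_n=\F_{K_{n+1}}(1,0,\ldots,0,-1)$. Its normalized volume is the product of the first $n-2$ Catalan numbers. This was conjectured in \cite{CRY}, and Zeilberger \cite{Z} deduced it from the Morris constant term identity \cite{WM}. A combinatorial proof was found recently by Shyntas \cite{Sh}.

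Our subject is the main theorem of Corteel, Kim and M\'esz\'aros, which concerns two sources instead of one.

\begin{thm}[{\cite[Theorem 1.1]{CKM}}]\label{thm:main}
For $n\ge2$,
\[
\vol\F_{K_{n+1}}(1,1,0,\ldots,0,-2)=2^{\binom n2-1}\prod_{i=1}^{n-2}\Cat(i),
\]
where $\vol$ denotes normalized volume and $\Cat(i)=\frac1{i+1}\binom{2i}{i}$.
\end{thm}

The proof in \cite{CKM} has three stages. The generalized Lidskii formula of Baldoni and Vergne \cite{BV2} turns the volume into a constant term. A bijection on integer matrices reduces this to Zeilberger's constant term. The Morris identity evaluates the latter; today one could use \cite{Sh} instead. We replace the first two stages by a reflection that exchanges the vertices $1$ and $2$ (Lemma~\ref{lem:half}). It can be viewed as a geometric counterpart of the exchange of two columns in the bijection of \cite{CKM}. We replace the third stage by a comparison of two fluxes through a common facet (Lemma~\ref{lem:flux}). The only tools are the divergence theorem for a linear vector field on a convex polytope and Vandermonde's convolution.

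The plan of our computation of $\vol CRY_n$, which is to split the last Catalan factor into Narayana numbers, comes from earlier work. This refinement was conjectured in \cite{CRY} and established in \cite{Z}. M\'esz\'aros \cite{m-prod} realized it by volumes of polytopes, using the Postnikov--Stanley subdivisions, of which our cutting into cells is an instance. The recurrence in Lemma~\ref{lem:flux} is, numerically, a special case of one that Morales and Shi \cite{MS} proved with constant terms, following the adaptation in \cite{BV1} of Aomoto's integration by parts \cite{A}. Our flux argument is a real-space form of that integration by parts. The closest work is \cite{Sh}, where the same recurrence is proved by double counting marked integer flows, and the Catalan product follows by deleting a vertex. That proof reaches the volume through the theorem of Postnikov--Stanley and Baldoni--Vergne relating volumes to integer flows. Here the recurrence is proved for volumes directly, so that neither this theorem nor the case analysis of the double count is needed. To our knowledge, the reflection and the flux proof are new.

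\medskip

Section~\ref{sec:def} fixes notation and coordinates. Section~\ref{sec:cat} contains the proof of Theorem~\ref{thm:main}.

\section{Flow polytopes $\F_{K_{n+1}}(\mathbf a)$ and their volumes}
\label{sec:def}

Let $K_n$ be the graph on $[n]=\{1,\ldots,n\}$ with a directed edge $(i,j)$ for each $i<j$. For a vector $y=(y_{ij})\in\R^{\binom n2}$ indexed by the edges, the \textbf{netflow} at the vertex $i$ is
\[
\nu_i(y)=\sum_{j>i}y_{ij}-\sum_{j<i}y_{ji}.
\]
In the sum $\sum_{i\in S}\nu_i(y)$ over a set $S$ of vertices, only the edges between $S$ and its complement contribute. In particular the netflows sum to zero, and if $y\ge0$ then $y_{ij}\le\nu_1(y)+\cdots+\nu_i(y)$.

Let $\mathbf a=(a_1,\ldots,a_n,-\sum_{i=1}^n a_i)$ be an integer vector with $a_1>0$ and $a_2,\ldots,a_n\ge0$. The flow polytope $\F_{K_{n+1}}(\mathbf a)$ is the set of nonnegative vectors $f$ on the edges of $K_{n+1}$ whose netflows are the entries of $\mathbf a$. If $y$ is the restriction of $f$ to $K_n$, then the netflow equations say exactly that $f_{i,n+1}=a_i-\nu_i(y)$ for $i\in[n]$. So restriction identifies their integer solutions with $\Z^{\binom n2}$, and it identifies $\F_{K_{n+1}}(\mathbf a)$ with
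\begin{equation}\label{eq:coords}
\bigl\{y\in\R_{\ge0}^{\binom n2} : \nu_i(y)\le a_i\text{ for all }i\in[n]\bigr\}.
\end{equation}
This polytope is full-dimensional: all inequalities are strict if the $y_{1j}$ are small and positive and the other coordinates are positive and much smaller. For a polytope in $\R^d$ we write $\vol$ for $d!$ times its Lebesgue measure. The \textbf{normalized volume} of $\F_{K_{n+1}}(\mathbf a)$ is then the value of $\vol$ on \eqref{eq:coords}.

\section{The Catalan polytope}
\label{sec:cat}

Following \cite{CKM}, we call $\F_{K_{n+1}}(1,1,0,\ldots,0,-2)$ the Catalan polytope. Two lemmas determine its volume. We state them now and prove them in the two subsections below.

\begin{lem}\label{lem:half}
For $n\ge2$,
\[
\vol\F_{K_{n+1}}(1,1,0,\ldots,0,-2)=2^{\binom n2-1}\vol CRY_n.
\]
\end{lem}

\begin{lem}\label{lem:step}
For $n\ge2$,
\[
\vol CRY_{n+1}=\Cat(n-1)\,\vol CRY_n.
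\]
\end{lem}

These give the theorem, which we restate.

\begin{mainthm}
For $n\ge2$,
\[
\vol\F_{K_{n+1}}(1,1,0,\ldots,0,-2)=2^{\binom n2-1}\prod_{i=1}^{n-2}\Cat(i).
\]
\end{mainthm}

\begin{proof}
By \eqref{eq:coords}, $CRY_2$ is the segment $[0,1]$. Hence $\vol CRY_n=\prod_{i=1}^{n-2}\Cat(i)$ by Lemma~\ref{lem:step}, and Lemma~\ref{lem:half} finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:half}}

Let $P=\F_{K_{n+1}}(2,0,\ldots,0,-2)$. This is $CRY_n$ dilated by $2$, so $\vol P=2^{\binom n2}\vol CRY_n$. The netflow equations of $P$ at the vertices $1$ and $2$ are
\[
\sum_{j\ge3}f_{1j}=2-f_{12},\qquad\sum_{j\ge3}f_{2j}=f_{12}.
\]
Consider the affine involution that replaces $f_{12}$ by $2-f_{12}$ and exchanges $f_{1j}$ with $f_{2j}$ for every $j\ge3$. It interchanges these two equations and leaves the netflow at each $j\ge3$ unchanged. It keeps the points of $P$ nonnegative, since $0\le f_{12}\le2$ on $P$. Thus it maps $P$ onto itself, and it preserves volume because it preserves the integer points.

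The involution exchanges $P\cap\{f_{12}\ge1\}$ with $P\cap\{f_{12}\le1\}$, so each has volume $\frac12\vol P$. Subtracting $1$ from $f_{12}$ translates the first of them onto $\F_{K_{n+1}}(1,1,0,\ldots,0,-2)$. \qed

\subsection{Proof of Lemma \ref{lem:step}}

We sort the flows on $K_n$ by the signs of their netflows. Put $d=\binom n2$ and
\[
Q=\{y\in\R_{\ge0}^d : s(y)\le1\},\qquad\text{where}\quad s(y)=\sum_{i=1}^n\max(\nu_i(y),0).
\]
The set $Q$ is bounded, because $y_{ij}\le s(y)$ for $y\ge0$. Call $S\subseteq[n]$ \textbf{admissible} if $1\in S$ and $n\notin S$, and define its \textbf{cell} to be the convex polytope
\[
Q_S=\Bigl\{y\in\R_{\ge0}^d : \nu_i(y)\ge0\ (i\in S),\ \ \nu_i(y)\le0\ (i\notin S),\ \ \sum_{i\in S}\nu_i(y)\le1\Bigr\}.
\]
Every $y\ge0$ has $\nu_1(y)\ge0\ge\nu_n(y)$, so the union of the cells is $Q$. Distinct cells meet inside a hyperplane $\nu_i=0$. Each cell is full-dimensional: for an interior point, put a small flow on the edges $(i,n)$ with $i\in S$ and $(1,j)$ with $j\notin S$, and a much smaller flow on the other edges. For $1\le k\le n-1$ let
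\[
v_k=\sum_{|S|=k}\vol Q_S,
\]
summed over admissible sets. For example, when $n=3$ the plane $y_{12}=y_{23}$ cuts $Q$ into the two tetrahedra $Q_{\{1\}}$ and $Q_{\{1,2\}}$, and $v_1=v_2=1$.

\begin{lem}\label{lem:ends}
We have $v_1=\vol CRY_n$ and $v_1+\cdots+v_{n-1}=\vol CRY_{n+1}$.
\end{lem}

\begin{proof}
In the coordinates \eqref{eq:coords}, $CRY_n$ is exactly $Q_{\{1\}}$. For $CRY_{n+1}$, number the vertices of $K_{n+2}$ from $0$ to $n+1$ and write $x_i$ for the flow on the edge $(0,i)$. Then \eqref{eq:coords} becomes
\[
\Bigl\{(y,x)\in\R_{\ge0}^d\times\R^n : x_i\ge\max(\nu_i(y),0)\text{ for all }i,\ \ \sum_{i=1}^n x_i\le1\Bigr\}.
\]
For fixed $y$, the substitution $r_i=x_i-\max(\nu_i(y),0)$ is a translation, so it preserves volume. The resulting set is $\{(y,r)\ge0 : s(y)+r_1+\cdots+r_n\le1\}$. Since $s$ is positively homogeneous, this set is obtained from $Q$ by taking a pyramid of height $1$, $n$ times in succession. Taking such a pyramid does not change $\vol$. Hence $\vol CRY_{n+1}=\vol Q=v_1+\cdots+v_{n-1}$.
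\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:flux}
For $1\le k\le n-2$,
\[
\binom{n-k}{2}v_k=\binom{k+1}{2}v_{k+1}.
\]
\end{lem}

\begin{proof}
For $U\subseteq[n]$, let $y^U$ be obtained from $y$ by keeping the coordinates of the edges with both ends in $U$ and setting the others to zero. The linear vector field $y\mapsto y^U$ has divergence $\binom{|U|}{2}$. We compute its flux out of a cell $Q_S$ when $U$ is $S$ or the complement $S^c$.

Every facet of $Q_S$ lies in a hyperplane $y_{ij}=0$, or $\sum_{i\in S}\nu_i=1$, or $\nu_i=0$. The field is tangent to the hyperplanes of the first kind. It is tangent to the second, because $y^U$ vanishes on the edges between $S$ and $S^c$, so that $\sum_{i\in S}\nu_i(y^U)=0$. It is tangent to the third if $i\notin U$, because then $\nu_i(y^U)=0$. Moreover, neither $\nu_1=0$ nor $\nu_n=0$ defines a facet, since on $Q_S$ each forces $n-1\ge2$ coordinates to vanish. So all the flux passes through the walls
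\[
W(S,i)=Q_S\cap\{\nu_i=0\},\qquad i\in U,\quad 1<i<n.
\]
These lie in distinct hyperplanes, and a wall that is not a facet contributes zero. The outward unit normal on $W(S,i)$ is $\nabla\nu_i/\sqrt{n-1}$ if $i\notin S$, and its negative if $i\in S$. Let $\sigma$ be $(d-1)$-dimensional Euclidean measure multiplied by $d!/\sqrt{n-1}$. For admissible sets $T$ and $S$ with $|T|=k$ and $|S|=k+1$, the divergence theorem gives
\begin{align}
\binom{n-k}{2}\vol Q_T&=\sum_{i\notin T,\ i\ne n}\ \int_{W(T,i)}\nu_i(y^{T^c})\,d\sigma,\label{eq:T}\\
\binom{k+1}{2}\vol Q_S&=\sum_{i\in S,\ i\ne1}\ \int_{W(S,i)}-\nu_i(y^{S})\,d\sigma.\label{eq:S}
\end{align}

Sum \eqref{eq:T} over $T$ and \eqref{eq:S} over $S$. The terms on the two right-hand sides correspond bijectively under $S=T\cup\{i\}$, and then $W(T,i)=W(S,i)$. Each edge at $i$ has its other end in exactly one of $T^c$ and $S$. Therefore, on the common wall,
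\[
\nu_i(y^{T^c})+\nu_i(y^S)=\nu_i(y)=0.
\]
Corresponding terms are thus equal, which proves the lemma.
\end{proof}

It remains to solve the recurrence.

\begin{proof}[Proof of Lemma \ref{lem:step}]
By Lemma~\ref{lem:flux}, $v_{k+1}=\frac{(n-k)(n-k-1)}{k(k+1)}v_k$. Induction on $k$ gives
\[
v_k=\frac1{n-1}\binom{n-1}{k}\binom{n-1}{k-1}\,v_1\qquad(1\le k\le n-1).
\]
By Vandermonde's convolution,
\[
v_1+\cdots+v_{n-1}=\frac1{n-1}\binom{2n-2}{n}\,v_1=\Cat(n-1)\,v_1.
\]
By Lemma~\ref{lem:ends}, this is the required identity.
\end{proof}

\end{document}
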